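# Sharp conditions for the distance covariance test of time series residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan and Davis found the null limit of the auto-distance covariance of fitted residuals under a second-moment condition on the weight measure. That condition excludes the classical distance covariance. We replace it by a logarithmic moment, which cannot be lowered, and a drift condition. For the classical statistic, this gives necessary and sufficient conditions on the innovation law in ARMA and GARCH models. We also find the exact divergence rate in location models when the condition fails, and we justify the unsmoothed residual bootstrap when it holds.

## 1. Setting and known results

Let $Z_j\in\mathbb R^p$, $j\in\mathbb Z$, be iid with law $F$, characteristic function $\varphi$, mean zero and finite nonsingular covariance. Write $\mathcal F_j=\sigma(Z_k:k\le j)$ and $E_j=E(\cdot\mid\mathcal F_j)$.

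We observe $X_1,\dots,X_n$ from a causal invertible model with parameter $\beta_0\in\mathbb R^d$. Its residual function $Z_j(\beta)$ is a fixed function of $(\beta,Z_j,Z_{j-1},\dots)$, with $Z_j(\beta_0)=Z_j$. The computed residuals are $\hat Z_j$. Throughout we assume the following.

- **(A1)** $\hat u:=\sqrt n(\hat\beta-\beta_0)=n^{-1/2}\sum_{j=1}^n m_j+o_p(1)$, where the $m_j=m(Z_j,Z_{j-1},\dots)$ are square-integrable martingale differences.
- **(A2)** $Z_j(\cdot)$ is $C^1$ on a ball about $\beta_0$, with Jacobian $L_j(\beta)$. The supremum $\Lambda_j$ of $|L_j(\beta)|$ over the ball satisfies $E\Lambda_0^2<\infty$. Put $L_j=L_j(\beta_0)$.
- **(A3)** The errors $e_j=\hat Z_j-Z_j(\hat\beta)$ satisfy $\max_{1\le j\le n}\rho^{-j}|e_j|=O_p(1)$ for some $\rho\in(0,1)$.

Conditions (A1) and (A2) are Assumptions 1 and 2 of [3], where they are verified for ARMA and GARCH models fitted by Gaussian quasi-likelihood. Condition (A3) is the usual geometric forgetting of initial values in these models.

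Fix a lag $h\ge1$. A bar denotes the average over $h<j\le n$, and $\operatorname{cov}_n(x,y)=\overline{xy}-\bar x\,\bar y$. Covariances involve no complex conjugation. For a weight measure $\mu$ on $\{s\ne0,\ t\ne0\}\subset\mathbb R^{2p}$, put
$$C_n^z(s,t)=\operatorname{cov}_n(e^{is\cdot z_{j-h}},e^{it\cdot z_j}),\qquad W_n=\sqrt n\,C_n^{\hat Z},\qquad T_n=\|W_n\|_\mu^2=\int|W_n|^2d\mu .$$
Thus $T_n$ is the statistic $n\hat T_h(\hat Z;\mu)$ of [1], in its V-statistic normalization.

The weights of Székely, Rizzo and Bakirov [4] are $\mu_\alpha=\kappa_\alpha\otimes\kappa_\alpha$, where $\kappa_\alpha(dt)=c_{p,\alpha}|t|^{-p-\alpha}dt$ and $0<\alpha<2$. The classical distance covariance is the case $\alpha=1$. For $p=1$ we have $\kappa_1(dt)=dt/(\pi t^2)$.

Let $\zeta_j(s)=e^{is\cdot Z_j}-\varphi(s)$. Let $(G,Q)$ be centred Gaussian, with the same covariances of real and imaginary parts as $(\zeta_0(s)\zeta_h(t),m_h)$. Define
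$$\xi_q(s,t)=iE\big[\zeta_0(s)e^{it\cdot Z_h}\,t^\top L_h\big]q,\qquad q\in\mathbb R^d .$$

**Known results.** For $p=1$, Wan and Davis [1, Theorem 3.1] obtain $T_n\Rightarrow\|G+\xi_Q\|_\mu^2$ under the condition
$$\int\big[(1\wedge s^2)(1\wedge t^2)+(s^2+t^2)\mathbf 1(|s|\wedge|t|>1)\big]d\mu<\infty. \tag{WD}$$
For $\mu=\kappa\otimes\kappa$ this means $\int t^2d\kappa<\infty$, which fails for every $\mu_\alpha$.

Their theorem extends the autoregressive case of Davis, Matsui, Mikosch and Wan [2, Section 4], who observed that the limit can be infinite for the classical weight and symmetric gamma noise. Davis and Fernandes [3, Theorem 3] add sample splitting. They retain (WD) and note that it excludes $\mu_\alpha$. Li, Xu and Zhou [5] develop kernel (HSIC) residual diagnostics for multivariate models.

The classical weight has been treated in iid regression [6, 7]. For example, [7] assumes an error density with a Hölder continuous derivative, and fourth moments. We know of no earlier necessary and sufficient condition on $F$, and no earlier divergence rate.

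## 2. New results

Put $w(s)=1\wedge|s|$, $\omega=w(s)w(t)$, $\ell=\log(e+|s|+|t|)$ and $\nu(dt)=\int_s w(s)^2\mu(ds,dt)$. Define the drift
$$D_j(t,\beta)=E_{j-1}e^{it\cdot Z_j(\beta)}-\varphi(t).$$
Our two conditions are
$$\int\omega^2\ell\,d\mu<\infty, \tag{L}$$
$$\lim_{r\to\infty}\limsup_{\delta\to0}\ \delta^{-2}E\sup_{|\beta-\beta_0|\le\delta}\int_{|t|>r}|D_0(t,\beta)|^2\nu(dt)=0. \tag{D}$$
Every $\mu_\alpha$ satisfies (L).

**Theorem 1.** Assume (L).

(a) If (D) holds, then $W_n\Rightarrow G+\xi_Q$ in $L^2(\mu)$. In particular $T_n\Rightarrow\|G+\xi_Q\|_\mu^2<\infty$.

(b) If $P(\|\xi_Q\|_\mu=\infty)>0$, then $T_n\to\infty$ in probability.

With $\lambda_j^2=E_{j-1}\Lambda_j^2$, we have
$$|D_j(t,\beta)|\le|t|\,\lambda_j\,|\beta-\beta_0|. \tag{1}$$
Hence (L) and (D) hold automatically for every weight $\kappa\otimes\kappa$ satisfying (WD).

Call the model *affine* if $Z_j(\beta)=a_j(\beta)+B_j(\beta)Z_j$ with $\mathcal F_{j-1}$-measurable $a_j$ and $B_j$, as in ARMA–GARCH. It is a *location* model if $B_j=I$, as in ARMA. It is a *scale* model if $a_j=0$, as in GARCH. Define
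$$I_0=\int|t|^2|\varphi(t)|^2\nu(dt),\qquad I_1=\int|t|^2|\nabla\varphi(t)|^2\nu(dt).$$
Let $\mathcal I$ equal $I_0$ for location models, $I_1$ for scale models, and $I_0+I_1$ for other affine models.

Write $\partial_q$ for the derivative at $\beta_0$ in direction $q$, and put
$$\gamma^a_q(s)=E[\zeta_0(s)\,\partial_qa_h],\qquad \gamma^B_q(s)=E[\zeta_0(s)\,\partial_qB_h].$$
For $\mu=\kappa\otimes\kappa'$, call the lag *nondegenerate* if, with positive probability, the entries of $\gamma_Q^a$ and $\gamma_Q^B$ are linearly independent in $L^2(\kappa)$. Here $\gamma^B$ is omitted for location models and $\gamma^a$ for scale models.

**Theorem 2.** Consider a location model with any $\mu$ satisfying (L), or any affine model with $\mu=\mu_\alpha$.

(a) If $\mathcal I<\infty$, then (D) holds, so $T_n\Rightarrow\|G+\xi_Q\|_\mu^2<\infty$.

(b) If $\mathcal I=\infty$, $\mu$ is a product measure and the lag is nondegenerate, then $T_n\to\infty$ in probability.

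**Corollary 3.** Let $p=1$ and $\mu=\mu_1$, and let $Q$ have nonsingular covariance. Then $T_n$ converges in law at every lag if and only if:

- for an ARMA model, $F$ has a square-integrable density;
- for a GARCH model with positive first ARCH coefficient and nonconstant $Z_0^2$, the signed measure $xF(dx)$ has a square-integrable density.

Otherwise $T_n\to\infty$ in probability at lag one.

Every bounded density satisfies both conditions. The next theorem covers all remaining innovation laws in location models. Put
$$k(\tau,y)=\frac{e^{i\tau y}-1}{\tau},\quad k(0,y)=iy,\qquad J(x)=\frac1\pi\int_{-x}^x|\varphi(t)|^2dt,$$
$$g(\tau,q)=\int\big|\operatorname{Cov}\big(e^{isZ_0},k(\tau,L_hq)\big)\big|^2\kappa_1(ds).$$

**Theorem 4.** Take a location model with $p=1$, $\mu=\mu_1$ and a nondegenerate lag. Suppose that $F$ has no square-integrable density. Then the ratio
$$\frac{T_n}{\sqrt n\,P(|Z_1-Z_2|\le n^{-1/2})}$$
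and its reciprocal are both $O_p(1)$.

If $J$ is regularly varying with index $\theta\in[0,1]$, then
$$\frac{T_n}{J(\sqrt n)}\Rightarrow\begin{cases}g(0,Q),&\theta=0,\\[2pt] \dfrac\theta2\displaystyle\int g(\tau,Q)|\tau|^{\theta-1}d\tau,&\theta>0.\end{cases}$$

For the symmetric gamma density proportional to $|x|^{b-1}e^{-|x|}$ with $b\le\frac12$, we have $\varphi(t)\sim\cos(\pi b/2)|t|^{-b}$. So $T_n$ has exact order $n^{1/2-b}$ if $b<\frac12$, and $\log n$ if $b=\frac12$.

If $F$ has atoms, Wiener's theorem gives $J(x)\sim2xP(Z_1=Z_2)/\pi$. Hence
$$T_n/\sqrt n\Rightarrow P(Z_1=Z_2)\,\operatorname{dCov}^2(Z_0,L_hq)\big|_{q=Q}.$$

**Theorem 5 (the logarithm is optimal).** Let $f\ge1$ be nondecreasing with $f(x)=o(\log x)$. There is a finite $\mu$ with $\int f(|s|+|t|)\,d\mu<\infty$, and a Gaussian AR(1) model and estimator satisfying (A1)–(A3) and (D), for which $T_n$ is not tight.

Finally, consider the residual bootstrap. Let $F^*$ be the empirical law of the centred residuals. For affine models other than location models, take $\operatorname{Cov}Z_0=I$ and also standardize the residuals. Generate a stationary series from the model with parameter $\hat\beta$ and noise law $F^*$, and refit. Stars denote bootstrap quantities, and $O_p$ refers to the joint law of the data and the bootstrap sample.

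Since $F^*$ is discrete, it has $I_0=\infty$ for $\mu_\alpha$. Nevertheless no smoothing is needed (compare [8] for residual distribution functions). Let $\mathcal K_r=\{1/r\le|s|,|t|\le r\}$.

**Theorem 6.** Let $\mu=\mu_\alpha$. Take a location model with $I_0<\infty$, or an affine model with $I_0+I_1<\infty$. Assume:

- **(B1)** $E^*\Lambda_0^{*2}=O_p(1)$, using a ball of fixed radius about $\hat\beta$; $\sqrt n(\hat\beta^*-\hat\beta)=O_p(1)$; and (A3) holds for the bootstrap residuals.
- **(B2)** For each $r$, the conditional law of $\int_{\mathcal K_r}|W_n^*|^2d\mu$ converges weakly, in probability, to the law of $\int_{\mathcal K_r}|G+\xi_Q|^2d\mu$.

Then $\sup_x|P^*(T_n^*\le x)-P(T_n\le x)|\to0$ in probability. Both assumptions hold for univariate causal autoregressions fitted by least squares.

Assumption (B2) is bootstrap consistency for finite, compactly supported weights, a case treated in [1, Section 4].

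**Scope.** The lag is fixed and the innovations have finite variance. We verify (B1) and (B2) only for autoregressions. Condition (A3) is stronger than the truncation condition (M3) of [1]. For finite weights with finite second moments, (M3) suffices in Theorem 1, by (6) below.

## 3. The main estimate

We split the process into a martingale and a drift, as is usual for residual empirical processes [9]. A Taylor expansion of the martingale part would cost a factor $|t|$. We show that the cost is only $\sqrt\ell$, whatever $F$ is.

Since $\hat u$ is tight, we may work on $\{|\hat u|\le M\}$ for an arbitrary fixed $M\ge1$. Suprema in $u$ are over $|u|\le M$, and constants $C$ may depend on $M$. Put
$$Y_j(u)=Z_j(\beta_0+u/\sqrt n),\qquad A_j=1+|Z_j|+M\Lambda_j/\sqrt n .$$
Then $1+|Y_j(u)|\le A_j$ and $|Y_j(u)-Y_j(v)|\le A_j|u-v|$. Since $\max_j\lambda_j^2/n\le n^{-1}\sum_j\lambda_j^2$, Markov's inequality gives
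$$\frac1n\sum_{j=1}^nA_j^2=O_p(1),\qquad\max_{1\le j\le n}E_{j-1}A_j^2=O_p(1). \tag{2}$$

Define
$$U_j=e^{is\cdot Y_{j-h}(u)}-1,\qquad V_j=e^{it\cdot Y_j(u)}-E_{j-1}e^{it\cdot Y_j(u)},\qquad D_j=D_j(t,\beta_0+u/\sqrt n).$$
Here $E_{j-1}$ integrates out $Z_j$ at fixed $u$, and $\hat u$ is substituted afterwards. Then
$$W_n=S_n(\hat u)+\Delta_n(\hat u)+\mathcal E_n, \tag{3}$$
where
$$S_n=\sqrt n\operatorname{cov}_n(U,V),\qquad \Delta_n=\sqrt n\operatorname{cov}_n(U,D),\qquad \mathcal E_n=\sqrt n\,(C_n^{\hat Z}-C_n^{Y(\hat u)}).$$
We repeatedly use $|\operatorname{cov}_n(x,y)|^2\le\overline{|x|^2}\cdot\overline{|y|^2}$ and $|e^{is\cdot y}-1|\le2w(s)(1+|y|)$.

**Lemma A.** Let $d_j(u)$, $1\le j\le n$, be bounded martingale differences. Suppose that
$$|d_j(u)|\le H_j,\qquad|d_j(u)-d_j(v)|\le RH_j|u-v|,$$
where $H_j$ is adapted and $R\ge1$. Let $\Omega=\{\sum_j(H_j^2+E_{j-1}H_j^2)\le Kn\}$. Then
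$$E\Big[\mathbf 1_\Omega\sup_u\Big|n^{-1/2}\sum_jd_j(u)\Big|^2\Big]\le C_{d,M}\,K\log(eR).$$

*Proof.* We may take $d_j$ real. We first derive the self-normalized inequality of Bercu and Touati [10]. For all real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. So for martingale differences $x_j$ and real $\theta$, iterated conditioning gives
$$E\exp\Big(\theta\sum x_j-\frac{\theta^2}2\sum(x_j^2+E_{j-1}x_j^2)\Big)\le1 .$$
If $|x_j|\le cH_j$, it follows that
$$P\Big(\Omega,\ \Big|n^{-1/2}\sum x_j\Big|>y\Big)\le2e^{-y^2/(2c^2K)}.$$
The largest modulus among $N$ such normalized sums, multiplied by $\mathbf 1_\Omega$, therefore has $L^2$ norm at most $Cc\sqrt{K\log 2N}$.

Now use chaining. For $k\ge0$, take a $(2^{-k}/R)$-net of the ball with at most $(3MR2^k)^d$ points. The maximum over net $0$ contributes at most $C\sqrt{K\log(eR)}$ in $L^2$, using $c=1$.

Join each point of net $k$ to a nearest point of net $k-1$. These increments have $c=2^{1-k}$, so their maximum contributes at most $C2^{-k}\sqrt{K(k+\log(eR))}$. Sum over $k$ and use continuity in $u$. ∎

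Call random fields $R_n(s,t)$ *log-bounded* if, for each $\varepsilon>0$, there are a constant $C$ and events $\Omega_n$ with $\liminf P(\Omega_n)\ge1-\varepsilon$ such that
$$E[\mathbf 1_{\Omega_n}|R_n(s,t)|^2]\le C\omega^2\ell\quad\text{for all }s,t\text{ and all large }n.$$
Say that $R_n$ has *small tails* if, for each $\varepsilon>0$,
$$\lim_{r\to\infty}\limsup_nP\Big(\int_{\mathcal K_r^c}|R_n|^2d\mu>\varepsilon\Big)=0 .$$
Under (L), a log-bounded sequence has small tails and satisfies $\|R_n\|_\mu=O_p(1)$, by Fubini's theorem and Markov's inequality.

**Lemma B.** The fields $\sup_u|S_n(u)|$ and $\mathcal E_n$ are log-bounded.

*Proof.* Put $A_j'=A_j+E_{j-1}A_j$ and $R=1+|s|+|t|$. Then $|U_j|\le2w(s)A_{j-h}$ and $|V_j|\le2w(t)A_j'$. Their Lipschitz constants in $u$ are at most $Rw(s)A_{j-h}$ and $Rw(t)A_j'$.

Since $h\ge1$, the $d_j=U_jV_j/\omega$ for $j>h$ are martingale differences. They satisfy Lemma A with $H_j=4A_{j-h}A_j'$, which does not depend on $(s,t)$. By (2),
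$$\sum_jE_{j-1}H_j^2\le64\max_jE_{j-1}A_j^2\cdot\sum_jA_{j-h}^2=O_p(n).$$
Stopping just before the predictable sum exceeds $y$ gives Lenglart's bound
$$P\Big(\sum H_j^2>x\Big)\le \frac yx+P\Big(\sum E_{j-1}H_j^2>y\Big).$$
Thus $\sum H_j^2=O_p(n)$ as well. So the event $\Omega$ of Lemma A has probability close to one for large $K$, and $\sup_u\sqrt n\,|\overline{UV}|$ is log-bounded.

Repeat the argument with $d_j=V_j/w(t)$, $H_j=2A_j'$ and $R=1+|t|$. For events $\Omega_n$ of probability close to one,
$$E\Big[\mathbf 1_{\Omega_n}\sup_u\Big|n^{-1/2}\sum_jV_j\Big|^2\Big]\le Cw(t)^2\log(e+|t|), \tag{4}$$
whether the sum starts at $1$ or at $h+1$. Also $|\bar U|\le w(s)O_p(1)$ uniformly in $(s,u)$. This proves the claim for $S_n$.

Next, work on the event where $|e_j|\le K\rho^j$ for all $j$ and $\sum A_j^2\le Kn$. Put $\tilde e_j(t)=e^{it\cdot\hat Z_j}-e^{it\cdot Y_j(\hat u)}$. Then
$$\sum_j|\tilde e_j(t)|^2\le\sum_{j\ge1}\min(4,K^2|t|^2\rho^{2j})\le Cw(t)^2\log(e+|t|). \tag{5}$$
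By bilinearity,
$$\mathcal E_n=\sqrt n\operatorname{cov}_n\big(\tilde e_{j-h}(s),e^{it\cdot\hat Z_j}-1\big)+\sqrt n\operatorname{cov}_n\big(U_j,\tilde e_j(t)\big).$$
Cauchy–Schwarz and (5) give $|\mathcal E_n|^2\le C\omega^2\ell$ on this event. ∎

## 4. Proof of Theorem 1

**Bounded frequencies.** This step follows [1]. Fix $r$, and note that $\mu(\mathcal K_r)<\infty$. First,
$$|\mathcal E_n(s,t)|\le C(|s|+|t|)\,n^{-1/2}\sum_j|e_j|=(|s|+|t|)\,o_p(1). \tag{6}$$
Put $\delta_j=Y_j(\hat u)-Z_j$. Then $\sum|\delta_j|^2=O_p(1)$, and
$$n^{-1/2}\sum_j|\delta_j-L_j\hat u/\sqrt n|\le\frac Mn\sum_j\sup_{|\beta-\beta_0|\le M/\sqrt n}|L_j(\beta)-L_j|.$$
The right side tends to zero in $L^1$, by dominated convergence. So Taylor's formula gives, uniformly on $\mathcal K_r$,
$$\begin{aligned}W_n=\sqrt nC_n^Z&+i\operatorname{cov}_n\big(e^{is\cdot Z_{j-h}}s^\top L_{j-h},\,e^{it\cdot Z_j}\big)\hat u\\&+i\operatorname{cov}_n\big(e^{is\cdot Z_{j-h}},\,e^{it\cdot Z_j}t^\top L_j\big)\hat u+o_p(1).\end{aligned}\tag{7}$$
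By the ergodic theorem in $C(\mathcal K_r)$, both sample covariances converge uniformly. The first limit is zero, because $Z_j$ is independent of $\mathcal F_{j-h}$. Hence $W_n=\sqrt nC_n^Z+\xi_{\hat u}+o_p(1)$ uniformly on $\mathcal K_r$.

Next,
$$\sqrt nC_n^Z=\sqrt n\,\overline{\zeta_{j-h}(s)\zeta_j(t)}-\sqrt n\,\overline{\zeta_{j-h}(s)}\cdot\overline{\zeta_j(t)}. \tag{8}$$
The last term has second moment $O(1/n)$ uniformly, since each average has fourth moment $O(n^{-2})$.

The pairs $(\zeta_{j-h}(s)\zeta_j(t),m_j)$ are stationary, ergodic, square-integrable martingale differences in the Hilbert space $L^2(\mu)\times\mathbb R^d$. Their normalized sums converge in law to $(G,Q)$. Indeed, finite-dimensional projections converge by the martingale central limit theorem, and by orthogonality the remaining coordinates have uniformly small second moment. Therefore $\|G\|_\mu<\infty$ a.s., and
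$$W_n\Rightarrow G+\xi_Q\quad\text{in }L^2(\mathcal K_r,\mu)\text{ for every }r. \tag{9}$$

**Part (b).** The set $\{q:\|\xi_q\|_\mu<\infty\}$ is a linear subspace, so it contains $Q$ with probability zero or one. Under the hypothesis, $\int_{\mathcal K_r}|G+\xi_Q|^2d\mu$ therefore increases to infinity a.s. Now use (9) and $T_n\ge\int_{\mathcal K_r}|W_n|^2d\mu$.

**Part (a).** By Cauchy–Schwarz and (2), uniformly in $(s,t,u)$,
$$|\Delta_n(u)|^2\le O_p(1)\,w(s)^2\sum_j|D_j|^2. \tag{10}$$
Split $\mathcal K_r^c$ at $|t|=r'\ge1$, and use (1) where $|t|\le r'$. This gives
$$\sup_u\int_{\mathcal K_r^c}|\Delta_n(u)|^2d\mu\le O_p(1)\Big[r'^2\int_{\mathcal K_r^c}\omega^2d\mu+\sum_j\sup_u\int_{|t|>r'}|D_j|^2d\nu\Big]. \tag{11}$$
By stationarity and (D) with $\delta=M/\sqrt n$, the $\limsup_n$ of the expectation of the last sum tends to zero as $r'\to\infty$. For fixed $r'$, the first term in brackets tends to zero as $r\to\infty$. So $\Delta_n(\hat u)$ has small tails.

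By (3) and Lemma B, $W_n$ has small tails. With (9), this makes $T_n$ tight, so $\|\xi_Q\|_\mu<\infty$ a.s. by part (b). Letting $r\to\infty$ in (9) now proves (a), by the standard approximation theorem [11, Theorem 3.2]. ∎

## 5. Proofs of Theorem 2 and Corollary 3

In an affine model, $a_j(\beta)=E_{j-1}Z_j(\beta)$ and $B_j(\beta)=E_{j-1}[Z_j(\beta)Z_j^\top](\operatorname{Cov}Z_0)^{-1}$. So both are $C^1$ in $\beta$, and
$$|a_j(\beta)|+|B_j(\beta)-I|\le C\lambda_j|\beta-\beta_0|, \tag{12}$$
where matrices carry the operator norm.

**Theorem 2(a).** In a location model,
$$|D_0|=|\varphi(t)|\,|e^{it\cdot a_0}-1|\le C|t||\varphi(t)|\,\lambda_0\,|\beta-\beta_0|.$$
Hence $I_0<\infty$ implies (D).

Now let $\mu=\mu_\alpha$, so that $\nu$ is a multiple of $\kappa_\alpha$. For a function $\psi$ on $\mathbb R^p$, put
$$\|\psi\|_r^2=\int_{|t|>r}|\psi|^2d\kappa_\alpha,\qquad[\psi]_r=\big\||t|\psi\big\|_r+\big\||t|\nabla\psi\big\|_r .$$
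In $[\psi]_r$, omit the second term for location models and the first for scale models. For $(a,B)$ of the corresponding type, let
$$\mathcal T\psi(t)=e^{it\cdot a}\psi(B^\top t),\qquad\eta=|a|+|B-I|.$$
If $\eta\le\frac12$, then
$$\|\mathcal T\psi\|_r\le C\|\psi\|_{r/2},\qquad[\mathcal T\psi]_r\le C[\psi]_{r/2},\qquad\|\mathcal T\psi-\psi\|_r\le C\eta[\psi]_{r/2}. \tag{13}$$
The first two bounds follow from the product rule and the substitution $t\mapsto B^\top t$, since the singular values of $B$ lie in $[\frac12,\frac32]$. For the third, put $B_x=I+x(B-I)$. Then
$$\big|\partial_x\{e^{ixt\cdot a}\psi(B_x^\top t)\}\big|\le|t|\big(|a||\psi(B_x^\top t)|+|B-I||\nabla\psi(B_x^\top t)|\big).$$
Integrate over $x\in[0,1]$, using Minkowski's inequality and the same substitution.

If $\eta>\frac12$ and $|\psi|\le1$, we have instead
$$\|\mathcal T\psi-\psi\|_r\le2\kappa_\alpha(|t|>r)^{1/2}\le C\eta\,r^{-\alpha/2}. \tag{14}$$

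Now $D_0=\mathcal T\varphi-\varphi$ with $(a,B)=(a_0(\beta),B_0(\beta))$. By (12)–(14),
$$\delta^{-2}E\sup_{|\beta-\beta_0|\le\delta}\|D_0\|_r^2\le C\,E\Lambda_0^2\,\big([\varphi]_{r/2}+r^{-\alpha/2}\big)^2 .$$
If $\mathcal I<\infty$, this tends to zero as $r\to\infty$, which is (D).

**Theorem 2(b).** We have $L_hq=\partial_qa_h+(\partial_qB_h)Z_h$, and $Z_h$ is independent of $\mathcal F_{h-1}$. Hence
$$\xi_q(s,t)=i\varphi(t)\,t^\top\gamma_q^a(s)+t^\top\gamma_q^B(s)\nabla\varphi(t).$$
If the entries of $\gamma_q^a$ and $\gamma_q^B$ are linearly independent, their Gram matrix is positive definite. Then, for some $c_q>0$,
$$\int|\xi_q(s,t)|^2\kappa(ds)\ge c_q|t|^2\big(|\varphi(t)|^2+|\nabla\varphi(t)|^2\big),$$
with the appropriate term omitted for location and scale models. Since $\nu$ is a multiple of $\kappa'$, the assumption $\mathcal I=\infty$ gives $\|\xi_Q\|_\mu=\infty$ with positive probability. Apply Theorem 1(b). ∎

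**Corollary 3.** Here $I_0$ and $I_1$ are multiples of $\int|\varphi|^2dt$ and $\int|\varphi'|^2dt$. Plancherel's theorem turns their finiteness into the stated conditions.

It remains to show that lag one is nondegenerate. The map $q\mapsto\gamma_q$ is linear and $Q$ is nonsingular, so it suffices to find one $q$ with $\gamma_q\not\equiv0$. By uniqueness of Fourier transforms, $E[\zeta_0(s)Y]$ vanishes for all $s$ only if $E(Y\mid Z_0)$ is constant.

For ARMA, differentiate in the first AR or MA coefficient. Then $\partial_qa_1$ equals $-Z_0$ plus an $\mathcal F_{-1}$-measurable variable, so its conditional mean given $Z_0$ is not constant.

For GARCH with conditional variance $\sigma_j^2$, differentiate in the intercept. Then $\partial_qB_1=-c/\sigma_1^2$ for a constant $c>0$. The conditional mean $E(\sigma_1^{-2}\mid Z_0)$ is strictly decreasing in $Z_0^2$, so it is not constant. ∎

## 6. Proof of Theorem 4

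**Step 1: a concentration estimate of Esseen type.** We show that, with absolute constants,
$$J(x)\asymp x\,P(|Z_1-Z_2|\le1/x). \tag{15}$$
Put $Y=Z_1-Z_2$ and $\Phi(y)=(\sin(y/2)/(y/2))^2$. Fejér's identity reads
$$\int_{-x}^x(1-|t|/x)|\varphi(t)|^2dt=xE\Phi(xY).$$
Therefore $xE\Phi(xY)\le\pi J(x)\le4xE\Phi(2xY)$. The left inequality gives the lower bound in (15).

For the upper bound, let $p_i=P(xZ_1\in[i,i+1))$. For every integer $l$,
$$P(xY\in[l,l+1))\le\sum_ip_i(p_{i+l}+p_{i+l+1})\le2\sum_ip_i^2\le2P(|Y|\le1/x).$$
Sum over $l$, using $\Phi(2y)\le C/(1+y^2)$. This proves (15).

By (15), $J(yx)\le CyJ(x)$ for $y\ge1$. Let $\chi_n$ be the symmetric measure with $\chi_n[-y,y]=J(y\sqrt n)/J(\sqrt n)$. Then
$$\chi_n[-y,y]\ge y/C\ \ (y\le1),\qquad\chi_n[-y,y]\le Cy\ \text{ and }\int_{|\tau|>y}\tau^{-2}d\chi_n\le C/y\ \ (y\ge1). \tag{16}$$
The last bound follows from the preceding one by summing over dyadic shells.

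**Step 2: the drift.** Put $y_j(u)=\sqrt n\,a_j(\beta_0+u/\sqrt n)$, so that $|y_j(u)|\le M\Lambda_j$. With $\tau=t/\sqrt n$, we have exactly $\sqrt nD_j=t\varphi(t)k(\tau,y_j(u))$. Consequently
$$\|\Delta_n(u)\|_\mu^2=J(\sqrt n)\int g_n(\tau,u)\,\chi_n(d\tau),$$
where
$$g_n(\tau,u)=\int|c_n|^2\kappa_1(ds),\qquad c_n(s,\tau,u)=\operatorname{cov}_n\big(U_j,k(\tau,y_j(u))\big).$$

The function $k$ is continuous, is 1-Lipschitz in $y$, and satisfies $|k|\le\min(|y|,2/|\tau|)$. By the estimates preceding (7), replacing $U_j$ by $e^{isZ_{j-h}}-1$ and $y_j(u)$ by $L_ju$ changes $c_n$ by $o_p(1)$, uniformly on compact sets of $(s,\tau,u)$. The uniform ergodic theorem then gives
$$c_n\to c:=\operatorname{Cov}\big(e^{isZ_0},k(\tau,L_hu)\big)$$
in probability, uniformly on compact sets. Cauchy–Schwarz gives the global bound
$$|c_n|^2+|c|^2\le O_p(1)\,w(s)^2(1\wedge\tau^{-2}).$$
Hence $g$ is continuous, $g_n\to g$ in probability uniformly on compact sets, and $g_n+g\le O_p(1)(1\wedge\tau^{-2})$. By (16), $\sup_u\int|g_n-g|\,d\chi_n=o_p(1)$.

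**Step 3: conclusion.** Lemma B gives $\|S_n(\hat u)+\mathcal E_n\|_\mu=O_p(1)$. Also $J(\sqrt n)\to\infty$, because $\varphi\notin L^2$. So (3) yields
$$\frac{T_n}{J(\sqrt n)}=\int g(\tau,\hat u)\,\chi_n(d\tau)+o_p(1). \tag{17}$$
By (16), this integral is $O_p(1)$, and for each $y\le1$ it is at least $(y/C)\min_{|\tau|\le y}g(\tau,\hat u)$.

The minimum converges in law to $\min_{|\tau|\le y}g(\tau,Q)$, which tends to $g(0,Q)=\int|\gamma_Q^a|^2d\kappa_1$ as $y\downarrow0$. This limit is positive a.s., by nondegeneracy and because $\{q:\gamma^a_q=0\}$ is a subspace. With (15), this proves the first assertion.

Under regular variation, $\chi_n[-y,y]\to y^\theta$ for every $y>0$. So $\chi_n$ converges vaguely to the unit mass at zero if $\theta=0$, and to $\frac\theta2|\tau|^{\theta-1}d\tau$ if $\theta>0$. By continuity of $g$ and (16), the integrals $\int g(\tau,u)\chi_n(d\tau)$ converge uniformly in $|u|\le M$. Now apply (17) and $\hat u\Rightarrow Q$. ∎

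## 7. Proof of Theorem 5

Let $X_j=Z_j$ be standard normal, so that $\beta_0=0$, and let $h=1$. The computed residuals at $\beta$ are $z_1(\beta)=X_1$ and $z_j(\beta)=X_j-\beta X_{j-1}$ for $j\ge2$.

Put $t_n=26^n$ and $\tilde\beta=n^{-1}\sum_{j=2}^nX_{j-1}X_j$. Let $\hat\beta$ be the smallest maximizer of $|C_n^{z(\beta)}(1,t_n)|$ over $|\beta-\tilde\beta|\le2^{-n}$. Conditions (A1)–(A3) hold. By (1) applied as in the location case of Section 5, condition (D) holds whenever $I_0<\infty$. This is true for every finite $\mu$, since $t\varphi(t)$ is bounded.

Write $\beta=\tilde\beta+v/t_n$ with $|v|\le13^n$. Uniformly in $v$,
$$C_n^{z(\beta)}(1,t_n)=\frac1{n-1}\sum_{j=2}^nc_je^{-ivX_{j-1}}+O_p(2^{-n}),$$
where
$$c_j=\Big(e^{iz_{j-1}(\tilde\beta)}-\frac1{n-1}\sum_{l=1}^{n-1}e^{iz_l(\tilde\beta)}\Big)e^{it_nz_j(\tilde\beta)}.$$
The average of the $|c_j|$ tends in probability to $b=E|\zeta_0(1)|>0$.

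We align the phases with a Riesz product, as in the classical proof of Kronecker's theorem. Each nonzero combination $\sum k_jX_{j-1}$ with $k_j\in\{-2,\dots,2\}$ is normal with variance at least one. So, with probability at least $1-(5/6)^n$, all such combinations exceed $6^{-n}$ in modulus. Work on this event, and put
$$\theta_j(v)=\arg c_j-vX_{j-1},\qquad\Pi(v)=\prod_{j=2}^n\big(1+\cos\theta_j(v)\big)\ge0 .$$

Expand $\Pi$ in exponentials. The moduli of its coefficients sum to $2^{n-1}$. Let $\langle\cdot\rangle$ denote the average over $|v|\le13^n$. If $|x|>6^{-n}$, then $|\langle e^{ivx}\rangle|\le(6/13)^n$. Hence, uniformly in $j$,
$$\langle\Pi\rangle=1+O\big((12/13)^n\big),\qquad\langle\Pi e^{i\theta_j}\rangle=\tfrac12+O\big((12/13)^n\big).$$
Since $c_je^{-ivX_{j-1}}=|c_j|e^{i\theta_j(v)}$, averaging against $\Pi$ gives
$$\max_v|C_n^{z(\beta)}(1,t_n)|\ge b/2-o_p(1).$$
So $|W_n(1,t_n)|^2\ge nb^2/5$ with probability tending to one.

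Since $f(1+t_n)=o(n)$, we can choose $n_1<n_2<\cdots$ with $f(1+t_{n_k})\le4^{-k}n_k$. Let $\mu$ give mass $2^k/n_k$ to the point $(1,t_{n_k})$. Then $\int f(|s|+|t|)\,d\mu\le1$, and $\mu$ is finite because $f\ge1$. But $P(T_{n_k}\ge2^kb^2/5)\to1$. ∎

## 8. Proof of Theorem 6

We use the notation of Section 5. Both terms of $[\cdot]_r$ are kept unless the model is a location model.

**Step 1: the characteristic function $\varphi^*$ of $F^*$.** Let $\mathcal T_j$ correspond to $(a_j(\hat\beta),B_j(\hat\beta))$. Then
$$\frac1n\sum_{j=1}^ne^{it\cdot\hat Z_j}=\frac1n\sum_j\mathcal T_j\varphi(t)+\frac1n\sum_j\big(V_j(\hat u)+\tilde e_j(t)\big).$$
Since $E\lambda_0^2<\infty$, we have $\max_j\lambda_j=o_p(\sqrt n)$. By (12), all the $\mathcal T_j$ have $\eta\le\frac12$ with probability tending to one.

Centring and standardizing applies one more operator $\mathcal T$. It has $\eta=o_p(1)$, because $\sum|\hat Z_j-Z_j|^2=O_p(1)$. Let $\psi_1$ and $\psi_2$ be the images of the two sums under this operator, so that $\varphi^*=\psi_1+\psi_2$.

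By (13), with probability tending to one, $[\psi_1]_r\le C[\varphi]_{r/4}$ for all $r$. By (4), (5) and (13),
$$\lim_{r\to\infty}\limsup_nP\big(n\|\psi_2\|_r^2>\varepsilon\big)=0. \tag{18}$$

**Step 2: bootstrap tails.** Use the filtration generated by the data and the past bootstrap innovations. By (B1) and the conditional Markov inequality, (2) holds for the bootstrap sample. Lemma B needs only (2), (A3) and tightness of $\hat u$, so it applies to $S_n^*$ and $\mathcal E_n^*$. Inequality (11) also holds with stars.

It remains to control the last sum in (11). We have $D_0^*=\mathcal T\varphi^*-\varphi^*$ with $\eta\le C\lambda_0^*/\sqrt n$. If $\eta\le\frac12$, apply the third bound of (13) to $\psi_1$ and the first to $\psi_2$. If $\eta>\frac12$, apply (14) to $\varphi^*$. With probability tending to one, this gives
$$nE^*\sup_u\|D_0^*\|_r^2\le C\,E^*\Lambda_0^{*2}\,\big([\varphi]_{r/8}+r^{-\alpha/2}\big)^2+Cn\|\psi_2\|_{r/2}^2 .$$
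By (B1) and (18), the right side tends to zero in probability as $n\to\infty$ and then $r\to\infty$.

So $W_n^*$ has small tails under the joint law. With (B2), the conditional law of $T_n^*$ converges weakly, in probability, to the law of $\|G+\xi_Q\|_\mu^2$.

**Step 3: continuity of the limit.** If $F$ had finite support, $|\varphi|^2$ would have a positive mean value, forcing $I_0=\infty$. So $F$ has infinite support, and $G$ is not confined to a finite-dimensional subspace. The field $\xi_Q$ is confined to one. Thus $G+\xi_Q$ is a nonzero Gaussian element, and its squared norm has a continuous law. Pólya's theorem and Theorem 2 give the uniform convergence.

**Step 4: autoregressions.** We use the coupling method of Bickel and Freedman [12]. With probability tending to one, $\hat\beta$ is causal. Since $\sum|\hat Z_j-Z_j|^2=O_p(1)$, the quadratic Wasserstein distance from $F^*$ to $F$ tends to zero in probability.

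Given the data, choose iid pairs $(Z_j^*,Z_j')$ with marginals $F^*$ and $F$ and with $E^*|Z_0^*-Z_0'|^2=o_p(1)$. Let $X'$ be the true autoregression driven by $Z'$, and mark its statistics by primes. The moving-average coefficients at $\hat\beta$ converge in $\ell^1$ to those at $\beta_0$. Hence $E^*|X_0^*-X_0'|^2=o_p(1)$.

Let $x^*,x'$ be stationary predictable variables, and let $y^*,y'$ be centred functions of the current pair. By orthogonality and independence,
$$E^*\Big|n^{-1/2}\sum_j(x_j^*y_j^*-x_j'y_j')\Big|^2\le2E^*|x^*-x'|^2\,E^*|y^*|^2+2E^*|x'|^2\,E^*|y^*-y'|^2 .$$
Apply this to the least squares score and to the first term of (8). In both cases the starred and primed versions differ by $o_p(1)$, the latter in $L^2(\mathcal K_r,\mu)$. The last term of (8) is negligible for every noise law.

Here $-L_j$ is the vector of lagged observations and does not depend on $\beta$. By Cauchy–Schwarz, the starred and primed sample Gram matrices differ by $o_p(1)$. So do the sample covariances in (7), uniformly on $\mathcal K_r$. In particular $\hat u^*-\hat u'=o_p(1)$.

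Only a fixed number of the $e_j^*$ are nonzero, and these are $O_p(1)$. This completes the verification of (B1). Expansion (7) then holds for both samples, so $W_n^*-W_n'=o_p(1)$ in $L^2(\mathcal K_r,\mu)$. Given the data, $W_n'$ has the unconditional law of $W_n$. Hence (9) gives (B2). ∎
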